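\documentclass[10pt,conference]{IEEEtran}

\usepackage{cite}
\usepackage{amsmath,amssymb}

\newcommand{\B}[1]{\mathbf{#1}}
\newcommand{\prob}[1]{\mathrm{P}\left(#1\right)}
\def\E{\mathrm{E}}
\def\reals{\mathbb{R}}
\def\complex{\mathbb{C}}
\def\ints{\mathbb{Z}}
\def\cints{\ints_{\mathcal{G}}}
\def\nt{n_\mathrm{T}}
\def\nr{n_\mathrm{R}}
\def\hr{^\dagger}
\def\Lat{\mathcal{L}}
\def\Bl{\mathcal{B}}
\def\Pl{\mathcal{P}}
\def\Ev{\mathcal{E}}
\def\Sset{\mathcal{S}}
\def\bxi{\boldsymbol{\xi}}
\def\poly{\mathrm{poly}}
\def\lwe{\mathrm{LWE}}
\def\ml{\mathrm{ML}}
\def\dout{d_{\mathrm{out}}}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{LR-aided MMSE decoding is near-optimal in the diversity-multiplexing-complexity tradeoff}
\author{Claude}
\date{Autonomous unpublished manuscript}
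\maketitle

\begin{abstract}
Lattice reduction (LR) aided MMSE decoding matches the diversity multiplexing tradeoff (DMT) of maximum likelihood (ML) decoding, but the known guarantee takes effect only at an SNR exponential in the dimension. We determine how much computation a given diversity requires, at every SNR $\rho$ above a fixed power of the dimension. Consider V-BLAST, or a randomly rotated lattice code of length $T$, on the $N\times N$ Rayleigh channel. A diversity $d$ between those of the linear and the ML decoder is attained in time $2^{O(h\log(2+h))}$ times a polynomial, where $h=T\sqrt d/\log\rho$. Under a hardness hypothesis for learning with errors (LWE), every decoder needs time $2^{\Omega(h)}$, up to a polynomial. Both bounds come from unconditional reductions and extend to more receive antennas. For V-BLAST, the ML error probability itself is attained, within a factor $1+o(1)$, with $h=\sqrt N/\log\rho$. In polynomial time the best diversity is of order $\min\{N,\log^2\rho\}$, up to a factor $\log^2N$, and LLL-aided MMSE decoding with decision feedback attains it.
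\end{abstract}

\section{Introduction}

A MIMO receiver has to be reliable and it has to be fast. The DMT \cite{ZT:03} describes the reliability available at each rate when computation is free. Jald\'en and Elia \cite{JE:09,JE:10} showed that for lattice codes of a fixed dimension $\kappa$, LLL based LR-aided MMSE decoding loses nothing in this description. Their proof absorbs a factor exponential in $\kappa$ into the high SNR limit, while decoding is expensive precisely when $\kappa$ is large. This leaves open how much diversity can be had, by any decoder, at a given rate, SNR and running time.

\subsection{Related work}

On the algorithmic side, linear receivers are far from DMT optimal \cite{KCM:09}. Lattice reduction \cite{YW:02,WBK:04} restores the receive diversity of V-BLAST \cite{TMK:07} and, with MMSE regularization \cite{ECD:04}, the whole DMT \cite{JE:09,JE:10}. Embedding improves the decoding radius through a shortest vector computation in the full dimension \cite{LSL:13}. Sphere decoding has exponential expected complexity at fixed SNR \cite{JO:05}. Its cost at fixed dimension and growing rate, without and with lattice reduction, is the subject of \cite{JE:12,SEJ:12}.

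Closest to our upper bound is the analysis of the fixed-complexity sphere decoder in \cite{JBOT:09}. For V-BLAST with a fixed constellation, enumerating $j-1$ symbols gives diversity $\min\{\nr,j(j+\nr-\nt)\}$, and enumerating about $\sqrt{\nt}$ symbols gives a vanishing gap to ML. At a fixed fraction of the maximal multiplexing gain this enumeration costs $2^{\Theta(\sqrt{\nt}\log\rho)}$ on the square channel. For binary symbols, \cite{Pap:26} reaches the ML recovery threshold in polynomial time. That result concerns where the error probability starts to vanish, and not how fast it decays.

On the converse side, worst-case NP-hardness says nothing about a Rayleigh channel. A reduction from lattice problems to MIMO decoding was proposed in \cite{DG:17}, but its proof does not establish the claim \cite{Li:26}. Our reduction builds on continuous LWE \cite{BRST:21}. It borrows from \cite{GVV:22} the lifting of LWE samples to Gaussian vectors, and it is related to the hardness results for sparse regression in \cite{GVV:24}.

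\subsection{Contributions of present work}

We show that the cost of decoding is governed by the number $k$ of eigenmodes of the effective channel that lie near or below the noise level.

First, for any lattice code and any channel, approximate shortest vector computations in rank $O(k)$ suffice, however large $\kappa$ is (Theorem~\ref{th:decoder}). Second, any decoder that tolerates $k$ such modes in a random orientation solves LWE in dimension $k$ (Theorem~\ref{th:reduction}). Neither statement depends on the fading statistics.

In Rayleigh fading the two statements meet. A complexity budget truncates the DMT by a straight line (Theorem~\ref{th:tradeoff}), and the exponent of the running time is determined up to a logarithmic factor (Corollary~\ref{co:cost}). For square V-BLAST, the exponent $\sqrt{\nt}\log\rho$ of enumeration drops to $\sqrt{\nt}/\log\rho$, up to that factor, with a vanishing gap to ML (Theorem~\ref{th:ml}). For rotated codes, an SNR nearly exponential in $\kappa$ turns out to be necessary for DMT optimal decoding in polynomial time.

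The lower bounds on running time are conditional on the hardness of LWE. They do not cover fixed constellations, or decoders tailored to one algebraic code.

\section{System model and space-time coding} \label{sec:model}

The channel is $\B Y=\B H\B X+\B W$, where $\B H\in\complex^{\nr\times\nt}$, $\B X\in\complex^{\nt\times T}$, and $\B W$ has i.i.d.\ $\mathcal N_\complex(0,1)$ entries. Let $\kappa=\nt T$ and $\cints=\ints+i\ints$. The data vector $\B s$ is uniform on the QAM constellation $\Sset\subset\cints^\kappa$, whose real and imaginary parts range over $\{0,\dots,M-1\}$, $M\ge2$. The vectorized codeword is $\theta\B G(\B s-\E\B s)$, where $\B G\in\complex^{\kappa\times\kappa}$ is the generator matrix and
$$
M^2=\rho^{\tau},\qquad\theta^2=\rho^{1-\tau},\qquad\tau=r/\nt .
$$
The rate is thus $r\log\rho$, and for unitary $\B G$ the power per antenna is within a constant factor of $\rho$. Logarithms are natural. After removing the known offset, the receiver has
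\begin{equation}\label{eq:model}
\B y=\B F\B s+\B w,\qquad\B F=\theta(\B I_T\otimes\B H)\B G .
\end{equation}
A \emph{decoder} is any algorithm that estimates $\B s$ from $(\B H,\B G,\B y)$. We write $\mu_1\le\mu_2\le\cdots$ for the eigenvalues of a Hermitian matrix, and count weak modes by
$$
K_{\B F}(x)=\#\{i:\mu_i(\B F\hr\B F)\le x\}.
$$

\subsection{The diversity multiplexing tradeoff}

Since the dimensions may grow with $\rho$, we define the \emph{diversity} of a decoder with error probability $P_e$ as $-\log P_e/\log\rho$, without a limit. Fix $\epsilon\in(0,1/3]$ and put
$$
\delta=\epsilon^3/20,\qquad\gamma=\rho^{\delta/2},\qquad L=\log\rho .
$$
Throughout the paper we assume that
\begin{equation}\label{eq:regime}
\tau\le1-\epsilon,\qquad\kappa\ge C,\qquad\rho\ge(\kappa\nr)^C,
\end{equation}
where $C$ is a sufficiently large constant depending on $\epsilon$. In particular, each fixed polynomial in $\kappa,\nr,L$ that occurs below is smaller than $\gamma$. Implied constants may depend on $\epsilon$.

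By \emph{Rayleigh fading} we mean that $\B H$ has i.i.d.\ $\mathcal N_\complex(0,1)$ entries and $\Delta=\nr-\nt\ge0$. We follow two schemes, and denote by $d^*(r)$ their DMT under ML decoding.
\begin{itemize}
\item \emph{V-BLAST} has $T=1$, $\B G=\B I$ and $d^*(r)=\nr(1-\tau)$.
\item A \emph{rotated code} has $T\ge\nt+\nr-1$ and a Haar distributed unitary $\B G$, independent of $\B H$, over which $P_e$ is averaged. Here $d^*(r)$ is the optimal curve $\dout(r)$ of \cite{ZT:03}, which interpolates $(\nt-r)(\nr-r)$ linearly between integers.
\end{itemize}
The achievability of these curves under \eqref{eq:regime} is part of Theorem~\ref{th:tradeoff}. Complexity will enter through the lines
\begin{equation}\label{eq:lines}
\ell_j(r)=j(j+\Delta)(1-r/\nt),\qquad1\le j\le\nt .
\end{equation}
The line $\ell_1$ is the DMT of linear receivers \cite{KCM:09}, and $\ell_{\nt}\ge d^*$ by convexity. The next lemma, proved in the appendix, identifies $\ell_j$ as the exponent of having $j$ weak spatial modes, with explicit dependence on the dimensions.

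\begin{lemma}\label{lm:eig}
In Rayleigh fading, let $0<t\le1$ and $m=j(j+\Delta)$. Then
$$
\prob{\mu_j(\B H\hr\B H)\le t}\le(2\nr t)^m .
$$
This event contains an event $\Ev$ with $\prob\Ev\ge(t/2m)^m$, given which $\B H$ can be sampled in polynomial time and $\E[\|\B H\|_{\mathrm F}^2\mid\Ev]\le\nt\nr$.
\end{lemma}

\subsection{Lattice problems}

Let $\lambda_i(\Lat)$ be the $i$th successive minimum of a real lattice $\Lat$. The problem $\gamma$-SVP asks for a nonzero vector of length at most $\gamma\lambda_1(\Lat)$. In rank $m$, block reduction with block size $2\le\beta\le m$ attains the factor $\beta^{O(m/\beta)}$ in time $2^{O(\beta)}\poly$, and time $2^{O(m)}\poly$ suffices for an exact solution \cite{Sch:87,GN:08,MV:13}. Take $\beta$ to be a large multiple of $(1+h)\log(2+h)$, or solve exactly if this exceeds $m$. For our $\gamma$ the time is then
\begin{equation}\label{eq:svp}
2^{O(h\log(2+h))}\,\poly,\qquad h=m/L .
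\end{equation}

The problem $\lwe(n,q)$ \cite{Reg:09}, in the normal form of \cite{ACPS:09}, asks for $\B x\in\ints^n$ given samples
$$
(\B a_i,\ b_i=\langle\B a_i,\B x\rangle+e_i\bmod q).
$$
The $\B a_i$ are independent and uniform on $\{0,\dots,q-1\}^n$. The $e_i$ and the entries of $\B x$ are independent $\mathcal N(0,n)$ variables rounded to integers. To turn our reductions into running times we use the following hypothesis.

\vspace{3pt}
\noindent\emph{LWE hypothesis:} There is $c>0$ such that, for $q\ge n^2$ a power of two, a classical circuit that solves $\lwe(n,q)$ with probability $1/2$ has size at least $2^{cn/\log q}$.
\vspace{3pt}

This exponent is a logarithmic factor below that of lattice reduction attacks.

Inputs are read to polynomially many bits, and $\poly$ denotes a polynomial in the input length. As is customary with Gaussian data \cite{BRST:21,GVV:22}, we describe linear algebra and sampling in exact arithmetic. These steps can be carried out with exponentially small error in polynomial time.

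\section{Lattice reduction aided decoding} \label{sec:decoder}

In this section $\B F$ is arbitrary. We use the MMSE regularization $\alpha=\rho^{-\tau}$ of \cite{JE:09}. Let
$$
\B R\hr\B R=\B F\hr\B F+\alpha\B I,\qquad\B z=\B R^{-\dagger}\B F\hr\B y,
$$
and regard $\Lat=\B R\cints^\kappa$ as a lattice in $\reals^{2\kappa}$. Completing the square gives
$$
\|\B z-\B R\hat{\B s}\|^2\le\|\B y-\B F\hat{\B s}\|^2+\alpha\|\hat{\B s}\|^2 .
$$
For the transmitted vector, and for an ML decision, the right side is at most $\|\B w\|^2+2\kappa$. Both therefore map to lattice points at distance less than $\gamma/2$ from $\B z$ whenever
\begin{equation}\label{eq:noise}
\|\B w\|^2+2\kappa<\gamma^2/4 .
\end{equation}
Since $\E e^{\|\B w\|^2/2}=2^{\nr T}$, condition \eqref{eq:noise} fails with probability at most
\begin{equation}\label{eq:tail}
2^{\nr T}e^{\kappa-\gamma^2/8}\le\rho^{-2\kappa\nr}.
\end{equation}

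Let $\B d_1,\dots,\B d_{2\kappa}$ be the basis of the dual lattice $\Lat^*$ that is dual to the real form of $\B R$. Regularization limits the damage done by each weak mode, in the following sense.

\begin{lemma}\label{lm:deficit}
Suppose $K_{\B F}(\gamma^8)\le k$. Let $g_1,\dots,g_{2\kappa}$ be the Gram--Schmidt norms of the $\B d_i$, or the reciprocals of the Gram--Schmidt norms of the real form of $\B R$. Then
$$
\textstyle\sum_i\log^+(\gamma^4g_i)\le kL .
$$
\end{lemma}

\noindent\emph{Proof:} In both cases the $g_i$ are the diagonal entries of a triangular matrix whose singular values are $(\mu_i(\B F\hr\B F)+\alpha)^{-1/2}$, each taken twice. By Weyl's inequality, a product of $l$ of the $g_i$ is at most the product of the $l$ largest singular values. It is thus enough to bound the same sum over the singular values. Eigenvalues above $\gamma^8$ contribute nothing. Each other eigenvalue contributes at most $2\log(\gamma^4\alpha^{-1/2})=(4\delta+\tau)L\le L$. \hfill$\square$

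\vspace{3pt}
The decoder reduces $\Lat^*$ in one sweep. It keeps a list $\B v_1,\B v_2,\dots$ of dual vectors, initially empty, which generates a primitive sublattice $\Pl$. During step $i$ its \emph{block} $\Bl$ is the projection of $\ints\B d_1+\dots+\ints\B d_i$ orthogonally to $\Pl$.
\begin{enumerate}
\item \emph{Reduction.} For $i=1,\dots,2\kappa$, repeat the following while $\Bl\ne\{\B0\}$. Solve $\gamma$-SVP in $\Bl$, and divide the answer by an integer to make it primitive. If its length exceeds $1/\gamma$, end step $i$. Otherwise append to the list a preimage in $\ints\B d_1+\dots+\ints\B d_i$.
\item \emph{Decision feedback.} Write $\B v_l=\B v_l^*+\sum_{l'<l}\omega_{ll'}\B v_{l'}$, where $\B v_l^*$ is the Gram--Schmidt vector. For $l=1,2,\dots$, let $u_l$ be the integer nearest to $\langle\B v_l^*,\B z\rangle+\sum_{l'<l}\omega_{ll'}u_{l'}$. The equations $\langle\B v_l,\cdot\rangle=u_l$ define a coset of $\Lat_0=\Lat\cap\Pl^\perp$ in $\Lat$.
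\item \emph{Final search.} If $\rank\Lat_0\le2$, minimize $\|\B y-\B F\hat{\B s}\|$ over the $\hat{\B s}\in\Sset$ with $\B R\hat{\B s}$ in this coset. If the rank is larger, or there is no such $\hat{\B s}$, declare an error.
\end{enumerate}
The decoder \emph{with budget $k$} runs these stages if $K_{\B F}(\gamma^8)\le k$, and declares an error otherwise. The key fact is that the block stays small.

\begin{theorem}\label{th:decoder}
Suppose $K_{\B F}(\gamma^8)\le k$. The decoder solves at most $4\kappa$ instances of $\gamma$-SVP, each of rank at most $2k/\delta+1$, and otherwise runs in polynomial time. If \eqref{eq:noise} holds, it returns $\B s$ when $\lambda_1(\Lat)>\gamma^3$, and it returns an ML decision when $\lambda_3(\Lat)>\gamma^3$.
\end{theorem}

\noindent\emph{Proof:} For a lattice $\mathcal A$ put
$$
\Psi(\mathcal A)=\log\det\mathcal A+4\rank(\mathcal A)\log\gamma ,
$$
with $\Psi(\{\B0\})=0$. Let $\Bl_i$ be the block at the end of step $i$, and $\Bl_0=\{\B0\}$. By the stopping rule, every nonzero vector of $\Bl_i$ is longer than $\gamma^{-2}$. Minkowski's theorem shows that a sublattice $\mathcal A\subseteq\Bl_i$ of rank $l$ has determinant at least $(\gamma^{-2}/\sqrt{2\kappa})^l\ge\gamma^{-3l}$. Hence
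\begin{equation}\label{eq:sub}
\Psi(\mathcal A)\ge\rank(\mathcal A)\log\gamma\ge0\quad\text{for all }\mathcal A\subseteq\Bl_i .
\end{equation}

Let $\Bl'$ be the block at the start of step $i$. It is generated by $\Bl_{i-1}$ and one more vector, whose distance from the span of $\Bl_{i-1}$ is the Gram--Schmidt norm $g_i$ of $\B d_i$. The vectors appended during step $i$ project to a basis of a primitive sublattice $\Pl'\subseteq\Bl'$, and $\Bl_i$ is the projection of $\Bl'$ orthogonally to $\Pl'$. Therefore
$$
\Psi(\Bl_i)=\Psi(\Bl_{i-1})+\log(\gamma^4g_i)-\Psi(\Pl').
$$
If $\Pl'\subseteq\Bl_{i-1}$, then $\Psi(\Pl')\ge0$ by \eqref{eq:sub}. Otherwise $\mathcal A=\Pl'\cap\Bl_{i-1}$ has corank one in $\Pl'$. The additional generator of $\Pl'$ is at distance at least $g_i$ from the span of $\Bl_{i-1}$, so $\det\Pl'\ge g_i\det\mathcal A$. Then \eqref{eq:sub} gives $\Psi(\Pl')\ge\log(\gamma^4g_i)$. In both cases
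$$
\Psi(\Bl_i)\le\Psi(\Bl_{i-1})+\log^+(\gamma^4g_i).
$$
Summing, and using \eqref{eq:sub} and Lemma~\ref{lm:deficit}, we obtain
$$
\rank(\Bl_i)\log\gamma\le\Psi(\Bl_i)\le kL .
$$
Thus $\rank\Bl_i\le2k/\delta$, and within a step the rank is at most one more.

Each SVP call either lengthens the list or ends a step, so there are at most $4\kappa$ calls. All Gram--Schmidt norms of the list are at most $1/\gamma$. Keeping the list size-reduced and the basis of the block LLL-reduced therefore keeps all numbers of polynomial length. The final search minimizes a convex quadratic in at most two integer variables under linear constraints, which takes polynomial time \cite{Hei:05}.

For correctness, let $\B p\in\Lat$ satisfy $\|\B z-\B p\|<\gamma/2$. Each $\langle\B v_l,\B p\rangle$ is an integer and $|\langle\B v_l^*,\B z-\B p\rangle|<1/2$, so $u_l=\langle\B v_l,\B p\rangle$ by induction. Under \eqref{eq:noise}, the coset thus contains the images of $\B s$ and of every ML decision.

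Finally, $\Lat_0$ is the dual of $\Bl_{2\kappa}$. If its rank is $p\ge1$, the transference bound $\lambda_p(\Lat_0)\lambda_1(\Lat_0^*)\le p$ of \cite{Ban:93} gives
$$
\lambda_p(\Lat)\le\lambda_p(\Lat_0)\le2\kappa\gamma^2\le\gamma^3 .
$$
If $\lambda_1(\Lat)>\gamma^3$, then $p=0$ and the coset is $\{\B R\B s\}$. If $\lambda_3(\Lat)>\gamma^3$, then $p\le2$ and the final search finds an ML decision. \hfill$\square$

\vspace{3pt}
For every lattice code and all fading statistics, the decoder with budget $k$ consequently has
\begin{equation}\label{eq:general}
P_e\le\prob{\lambda_1(\Lat)\le\gamma^3}+\prob{K_{\B F}(\gamma^8)>k}+\rho^{-2\kappa\nr}.
\end{equation}
The first term is the one controlled in \cite{JE:09} for approximately universal codes. The second is the price of the budget.

For small budgets no new algorithm is needed. By the \emph{LLL decoder} we mean LLL reduction \cite{LLL:82} of the real form of $\B R$, followed by decision feedback \cite{WBK:04}. It returns $\B s$ if \eqref{eq:noise} holds and all reduced Gram--Schmidt norms are at least $\gamma$. That LLL benefits from having few exceptional Gram--Schmidt norms is known for $q$-ary lattices, see e.g.\ \cite{DW:21}.

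\begin{lemma}\label{lm:lll}
The LLL decoder satisfies \eqref{eq:general} for all $k<\delta^2L$.
\end{lemma}

\noindent\emph{Proof:} Assume $K_{\B F}(\gamma^8)\le k$ and $\lambda_1(\Lat)>\gamma^3$. Let $f_i$ be the current Gram--Schmidt norms and $\Phi=\sum_i\log^+(\gamma^4/f_i)$. A swap replaces two norms by two numbers that lie between them and have the same product. By convexity in $\log f_i$ it does not increase $\Phi$, so $\Phi\le kL$ at termination by Lemma~\ref{lm:deficit}.

At termination $f_1>\gamma^3$ and $f_i\le\sqrt2f_{i+1}$. If some $f_i<\gamma$, then at least $4\log\gamma$ of the norms $f_i,f_{i-1},\dots$ are at most $\gamma^3$. This gives $\Phi\ge4\log^2\gamma=\delta^2L^2>kL$, a contradiction. \hfill$\square$

\section{A converse for arbitrary decoders} \label{sec:converse}

We now show that the second term of \eqref{eq:general} reflects an obstacle for every decoder. An LWE instance specifies, up to a small error, a vector of a random subspace modulo the integers. If that subspace is aligned with the weak modes, the channel nearly erases the vector. Its known fractional part and its unknown integer part then produce the same output, up to sign.

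\begin{theorem}\label{th:reduction}
Let $\tau\ge\epsilon$, and let $\B F_0\in\complex^{\nr T\times\kappa}$ satisfy $\|\B F_0\|\le\rho$ and $K_{\B F_0}(\gamma^{-2})\ge n$. Suppose an algorithm recovers $\B s$ from $(\B G,\B F_0\B G\B s+\B w)$ with probability $P_s$ when $\B G$ is Haar unitary. Given $\B F_0$ and any $q\ge\rho^2$, one call to this algorithm and polynomial additional time solve $\lwe(n,q)$, from $2\kappa$ samples, with probability at least $P_s-1/10$.
\end{theorem}

\noindent\emph{Proof:} We first make the samples Gaussian, as in \cite{GVV:22}. Draw $\B u_i$ uniformly from $[0,1)^n$, so that $(\B a_i+\B u_i)/q$ is uniform on $[0,1)^n$. Draw $\tilde{\B a}_i$ from $\ints^n+(\B a_i+\B u_i)/q$ with probabilities proportional to the $\mathcal N(\B0,\kappa^2\B I)$ density. Each entry then has density $\varphi(t)/\sum_{l\in\ints}\varphi(t+l)$, where $\varphi$ is the $\mathcal N(0,\kappa^2)$ density. By Poisson summation the denominator is $1+O(e^{-\kappa^2})$. The $2\kappa\times n$ matrix $\tilde{\B A}$ with rows $\tilde{\B a}_i$ is therefore within total variation distance $O(\kappa^2e^{-\kappa^2})$ of an i.i.d.\ Gaussian matrix. As $\B x$ is integral,
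$$
b_i/q\equiv\langle\tilde{\B a}_i,\B x\rangle+\xi_i\pmod1,\qquad\xi_i=\frac{e_i-\langle\B u_i,\B x\rangle}q .
$$
Use the first $\kappa$ samples as real parts and the others as imaginary parts. This gives $\B A\in\complex^{\kappa\times n}$ and $\B b,\bxi\in\complex^\kappa$ with
\begin{equation}\label{eq:lift}
\B b/q+\B c=\B A\B x+\bxi
\end{equation}
for an unknown $\B c\in\cints^\kappa$.

Note that $n\le\kappa$. Except with probability $e^{-\Omega(\kappa)}$, all $e_i$ and all entries of $\B x$ are at most $\kappa$ in modulus, and the singular values of $\tilde{\B A}$ lie in $[1,3\kappa^{3/2}]$. For the latter we use that a standard Gaussian $2\kappa\times n$ matrix has its singular values in $\sqrt{2\kappa}\pm(\sqrt n+t)$ with probability at least $1-2e^{-t^2/2}$ \cite{DS:01}, with $t=\sqrt\kappa/5$. On this event
\begin{equation}\label{eq:sizes}
\|\B A\B x\|\le3\kappa^3,\qquad\|\bxi\|\le\kappa^3/q,\qquad\|\B c\|_1\le\kappa^4,
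\end{equation}
where $\|\cdot\|_1$ is taken over the real coordinates.

Next we choose the generator. Let $\B V$ be a unitary matrix whose first $n$ columns are eigenvectors of $\B F_0\hr\B F_0$ with eigenvalues at most $\gamma^{-2}$. Append $\kappa-n$ fresh complex Gaussian columns to $\B A$, and let $\B U$ be the result of Gram--Schmidt orthonormalization. Put $\B G=\B V\B U\hr$ and $\B F=\B F_0\B G$. If $\B A$ is exactly Gaussian, then $\B U$, and hence $\B G$, is Haar. By construction $\|\B F\B A\B x\|\le\|\B A\B x\|/\gamma$.

Draw $\B s_1$ uniformly from $\Sset$ and $\B w_1\sim\mathcal N_\complex(\B0,\B I)$. Call the algorithm on $\B G$ and
$$
\B y=\B F(\B s_1-\B b/q)+\B w_1 .
$$
By \eqref{eq:lift}, $\B y=\B F\B s+\B w$ with
$$
\B s=\B s_1+\B c,\qquad\B w=\B w_1-\B F(\B A\B x+\bxi).
$$
Condition on everything except $\B s_1$ and $\B w_1$. Under \eqref{eq:sizes}, the total variation distance between the laws of $(\B s,\B w)$ and $(\B s_1,\B w_1)$ is at most
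$$
\frac{\|\B c\|_1}M+\|\B F(\B A\B x+\bxi)\|\le\frac{\kappa^4}M+\frac{3\kappa^3}\gamma+\frac{\kappa^3}\rho\le\frac1{20},
$$
because $M\ge\gamma$. With probability at least $P_s-1/10$, the event above therefore holds and the algorithm returns $\B s_1+\B c$. We then know $\B c$, and by \eqref{eq:lift} the real vector $\tilde{\B A}\B x+(\xi_i)_i$. Least squares recovers $\B x$ with error at most $\|\bxi\|<1/2$, and rounding recovers it exactly. \hfill$\square$

\section{The diversity-multiplexing-complexity tradeoff} \label{sec:tradeoff}

From here on the fading is Rayleigh, and the scheme is V-BLAST or a rotated code. The first term of \eqref{eq:general} is handled by the following lemma, proved in the appendix.

\begin{lemma}\label{lm:short}
We have $\prob{\lambda_1(\Lat)\le\gamma^3}\le\rho^{-(1-\epsilon/2)d^*(r)}$. For V-BLAST, moreover,
$$
\prob{\lambda_3(\Lat)\le\gamma^3}\le\rho^{4-2(1-\tau-5\delta)\nr}.
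$$
\end{lemma}

Our main result needs no hardness assumption.

\begin{theorem}\label{th:tradeoff}
Let $1\le j\le\nt$.
\begin{enumerate}
\item[(a)] The decoder with budget $(j-1)T$, which solves $\gamma$-SVP in rank at most $2(j-1)T/\delta+1$, has diversity at least
$$
(1-\epsilon)\min\{d^*(r),\ell_j(r)\}.
$$
So does the LLL decoder if $(j-1)T<\delta^2L$.
\item[(b)] Let $\tau\ge\epsilon$. Any decoder with diversity at least $(1+\epsilon)\ell_j(r)$ solves $\lwe(jT,q)$ with probability at least $1/2$, for every $q\ge\rho^2$, by one call and polynomial additional time.
\end{enumerate}
\end{theorem}

\noindent\emph{Proof:} The eigenvalues of $\B F\hr\B F$ are those of $\rho^{1-\tau}\B H\hr\B H$, each repeated $T$ times. Lemma~\ref{lm:eig} with $t=\rho^{-(1-\tau-4\delta)}$ gives
\begin{equation}\label{eq:weak}
\prob{K_{\B F}(\gamma^8)>(j-1)T}\le\rho^{-(1-\tau-5\delta)j(j+\Delta)} .
\end{equation}
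Since $1-\tau\ge\epsilon$, this is at most $\rho^{-(1-\epsilon/2)\ell_j(r)}$. Put $d=\min\{d^*(r),\ell_j(r)\}\ge\epsilon^2$. By \eqref{eq:general} and Lemma~\ref{lm:short},
$$
P_e\le3\rho^{-(1-\epsilon/2)d}\le\rho^{-(1-\epsilon)d}.
$$
Lemma~\ref{lm:lll} gives the same bound for the LLL decoder. This proves (a).

For (b) we may take $\B G$ to be Haar. Indeed, for V-BLAST, $\B H\B G$ has the law of $\B H$ and can be handed to the decoder as the channel. Let $\Ev$ be the event of Lemma~\ref{lm:eig} with $t=\rho^{-(1-\tau+\delta)}$. Then
$$
\prob\Ev\ge\rho^{-(1-\tau+2\delta)j(j+\Delta)}\ge\rho^{-(1+\epsilon/2)\ell_j(r)} .
$$
Given $\Ev$, the decoder thus errs with probability at most $\rho^{-\epsilon\ell_j(r)/2}\le1/10$.

Sample $\B H$ given $\Ev$, and put $\B F_0=\theta(\B I_T\otimes\B H)$. Then $K_{\B F_0}(\gamma^{-2})\ge jT$. By Markov's inequality, $\|\B F_0\|\le\rho$ except with probability $\nt\nr/\rho\le1/10$. Averaging Theorem~\ref{th:reduction} over $\B H$ gives success probability at least $7/10$. \hfill$\square$

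\begin{corollary}\label{co:cost}
Let $\tau\ge\epsilon$ and $(1+\epsilon)\ell_1(r)\le d\le(1-\epsilon)d^*(r)$, and put
\begin{equation}\label{eq:h}
h=\frac{T\,d}{(\nr-\nt+\sqrt d\,)\log\rho}.
\end{equation}
Diversity $d$ is attained in time $2^{O(h\log(2+h))}\poly$. Under the LWE hypothesis, every decoder that attains it needs time $2^{\Omega(h)}-\poly$.
\end{corollary}

\noindent\emph{Proof:} Let $j$ be the largest index with $(1+\epsilon)\ell_j(r)\le d$. Then $j<\nt$, and $\ell_{j+1}\le4\ell_j$ gives $j(j+\Delta)=\Theta(d)$. Hence $jT/L=\Theta(h)$. The lower bound is Theorem~\ref{th:tradeoff}(b), with $q$ the power of two in $[\rho^2,2\rho^2)$.

For the upper bound let $j'=\min\{2j+2,\nt\}$. Either $\ell_{j'}\ge2\ell_{j+1}$ or $\ell_{j'}\ge d^*$, and in both cases $(1-\epsilon)\ell_{j'}(r)\ge d$. Apply Theorem~\ref{th:tradeoff}(a) to $j'$ and use \eqref{eq:svp}. \hfill$\square$

\vspace{3pt}
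For a rotated code and $d=(1-\epsilon)\dout(r)$, formula \eqref{eq:h} gives $h=\Theta(\kappa/\log\rho)$. Whenever Corollary~\ref{co:cost} applies to this $d$, polynomial time therefore requires $\log\rho$ to be of order $\kappa$, up to a logarithmic factor. Under the hypothesis, the exponential constant in \cite{JE:09} is thus essentially unavoidable for decoders that take the generator as an input.

V-BLAST is much cheaper, and for it the same order of effort buys the ML error probability $P_\ml$ itself. This part allows fixed constellations.

\begin{theorem}\label{th:ml}
For V-BLAST, let $h=\nr/((\Delta+\sqrt{\nr})\log\rho)$. There is a decoder that runs in time $2^{O(h\log(2+h))}\poly$ and has
$$
P_e\le\big(1+\rho^{-\epsilon\nr/2}\big)P_\ml .
$$
\end{theorem}

\noindent\emph{Proof:} Let $j$ be the least index with $j(j+\Delta)\ge2\nr$, and use budget $j-1=O(hL)$. The running time follows from Theorem~\ref{th:decoder} and \eqref{eq:svp}. By Theorem~\ref{th:decoder}, \eqref{eq:tail}, \eqref{eq:weak} and Lemma~\ref{lm:short}, the output fails to be an ML decision with probability at most
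\begin{equation}\label{eq:notml}
3\rho^{4-2(1-\tau-5\delta)\nr}.
\end{equation}

To bound $P_\ml$ from below, suppose the first column of $\B F$ has norm at most one. Group consecutive values of $\Re(s_1)$ into pairs, leaving at most one value unpaired. Even if the pair and all other coordinates of $\B s$ are revealed, the two remaining signals are within unit distance. Any decoder then errs with probability at least $1/10$. Requiring each entry of the column to have squared modulus at most $1/\nr$ gives
\begin{equation}\label{eq:mllow}
P_\ml\ge\tfrac1{10}(2\nr\theta^2)^{-\nr}\ge\rho^{-(1-\tau+\delta)\nr}.
\end{equation}
The ratio of \eqref{eq:notml} to $P_\ml$ is at most $3\rho^{4-(\epsilon-11\delta)\nr}$. Since $\nr\ge\kappa\ge C$, this is at most $\rho^{-\epsilon\nr/2}$. \hfill$\square$

\vspace{3pt}
The decoder of Theorem~\ref{th:ml} runs in polynomial time if $\log\rho\ge\sqrt{\nt}$. It also does so throughout \eqref{eq:regime} if $\nr\ge(1+\epsilon)\nt$. On the square channel, polynomial time decoding behaves as follows.

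\begin{corollary}\label{co:poly}
Consider V-BLAST with $\nt=\nr=N$ and $\tau\ge\epsilon$. The LLL decoder has diversity $\Omega(\min\{N,\log^2\rho\})$. Under the LWE hypothesis, every polynomial time decoder has diversity
$$
O\big(\min\{N,\ \log^2\rho\,\log^2N\}\big),
$$
where the constant also depends on its time bound.
\end{corollary}

\noindent\emph{Proof:} The first claim is Theorem~\ref{th:tradeoff}(a) with $j=\min\{N,\lceil\delta^2L\rceil\}$. For the second, \eqref{eq:mllow} gives the bound $O(N)$, so we may assume $L\le\sqrt N$. The decoder then runs in time polynomial in $N$. Take $j=\lceil C'L\log N\rceil$, which is at most $N$ for large $N$. If the constant $C'$ is large enough, Theorem~\ref{th:tradeoff}(b) and the hypothesis exclude diversity $(1+\epsilon)\ell_j(r)=O(j^2)$. \hfill$\square$

\section{Conclusion}

A channel with $k$ weak modes poses a lattice problem of rank $\Theta(k)$, with an approximation factor that is a power of the SNR. LR-aided MMSE decoding needs to solve no more than this, for any lattice code and any fading statistics. For V-BLAST and rotated codes, every decoder must solve an LWE problem of that size. Under the LWE hypothesis, this fixes the exponent of the cost of diversity in Rayleigh fading up to a logarithmic factor. It remains open whether the algebraic structure of a particular approximately universal code permits faster decoding.

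\appendix

\noindent\emph{Proof of Lemma~\ref{lm:eig}:} The unordered eigenvalues of $\B H\hr\B H$ have the Laguerre density
\begin{equation}\label{eq:density}
Z_{\nt,\Delta}^{-1}\prod_lx_l^\Delta e^{-x_l}\prod_{l<l'}(x_l-x_{l'})^2,
\end{equation}
where $Z_{n,\Delta}=\prod_{l=1}^nl!\,(l+\Delta-1)!$. Choose which $j$ variables are the smallest. Bound these variables and their mutual differences by $t$. Bound the difference between one of them and a larger variable by the larger variable. Integration gives
$$
\prob{\mu_j(\B H\hr\B H)\le t}\le\binom{\nt}jt^m\,\frac{Z_{\nt-j,\Delta+2j}}{Z_{\nt,\Delta}}.
$$
After cancellation, the ratio is at most
$$
\prod_{l=\nt-j+1}^{\nt}\frac{(l+\Delta+j-1)!}{l!}\le(2\nr)^{m-j}.
$$
As $\binom{\nt}j\le(2\nr)^j$, the upper bound follows.

Now write $\B H=[\B H_1\ \B H_2]$, where $\B H_1$ has $j$ columns. Take an orthonormal basis of the orthogonal complement of the range of $\B H_2$. The coordinates of $\B H_1$ along it form a $(j+\Delta)\times j$ standard complex Gaussian matrix $\B Z$, independent of $\B H_2$ and of the remaining coordinates. Let $\Ev$ be the event that all $m$ entries of $\B Z$ have squared modulus at most $t/m$. Its probability is $(1-e^{-t/m})^m\ge(t/2m)^m$. Conditioning on $\Ev$ only truncates these entries, which gives the sampling and moment claims.

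For $\B u\in\complex^j$ put $\B v=(\B u,-\B H_2^+\B H_1\B u)$, where $\B H_2^+$ is the pseudoinverse. On $\Ev$ we have $\|\B H\B v\|^2=\|\B Z\B u\|^2\le t\|\B v\|^2$. These vectors form a subspace of dimension $j$, so $\mu_j(\B H\hr\B H)\le t$. \hfill$\square$

\vspace{5pt}
\noindent\emph{Proof of Lemma~\ref{lm:short}:} If $\|\B R\B c\|\le\gamma^3$, then $\|\B F\B c\|^2\le\rho^{3\delta}$ and $\|\B c\|^2\le\rho^{3\delta+\tau}\le\rho$. All sums below are over nonzero $\B c\in\cints^\kappa$ with $\|\B c\|^2\le\rho$. At most $4\kappa(3l)^{2\kappa-1}$ points of $\ints^{2\kappa}$ have maximum norm $l$, so
\begin{equation}\label{eq:zeta}
\textstyle\sum_{\B c}\|\B c\|^{-2\kappa}\le2\kappa9^\kappa(1+L)\le\rho^{\delta\kappa}.
\end{equation}

\emph{V-BLAST, first minimum.} Let $\Gamma_a$ denote a gamma variable with integer shape $a$ and unit scale, so that $\prob{\Gamma_a\le u}\le u^a$. Put $t=\rho^{-(1-\tau-3\delta)}$. A short vector has $\|\B H\B c\|^2\le t$, and for fixed $\B c$ this quantity is distributed as $\|\B c\|^2\Gamma_{\nr}$. Since $\nr\ge\kappa$, the union bound and \eqref{eq:zeta} give probability at most
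$$
t^{\nr}\rho^{\delta\kappa}\le\rho^{-(1-\tau-4\delta)\nr}\le\rho^{-(1-\epsilon/2)d^*(r)}.
$$

\emph{V-BLAST, third minimum.} Among three vectors independent over $\reals$, two are independent over $\complex$. Hence $\lambda_3(\Lat)\le\gamma^3$ yields such a pair $\B c_1,\B c_2$, of squared norms at most $\rho$, for which the Gram determinant of $(\B H\B c_1,\B H\B c_2)$ is at most $t^2$. Gauss reduction of $(\B c_1,\B c_2)$ over $\cints$ preserves these properties. It makes the Gram determinant $D$ of $(\B c_1,\B c_2)$ at least $\|\B c_1\|^2\|\B c_2\|^2/2$.

For a fixed pair, the Gram determinant of the images is distributed as $D\,\Gamma_{\nr}\Gamma_{\nr-1}$ with independent factors, and
$$
\prob{\Gamma_{\nr}\Gamma_{\nr-1}\le u}\le u^{\nr-1}\E\,\Gamma_{\nr}^{-(\nr-1)}\le u^{\nr-1}.
$$
By \eqref{eq:zeta}, $\sum_{\B c}\|\B c\|^{-2(\nr-1)}\le\rho^{1+\delta\nr}$. The union bound over reduced pairs is therefore at most
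$$
(2t^2)^{\nr-1}\rho^{2+2\delta\nr}\le\rho^{4-2(1-\tau-5\delta)\nr}.
$$

\emph{Rotated codes.} We use a union bound over the rotation, in the spirit of \cite{DE:18}. Fix $\B H$. Then $\|\B R\B c\|=\|\B R_0\B G\B c\|$, where $\B R_0\hr\B R_0=\alpha\B I_T\otimes(\B I+\rho\B H\hr\B H)$. The vector $\B G\B c$ is uniform on the sphere of radius $\|\B c\|$. A uniform point of the ball of that radius is at least as likely to lie in the ellipsoid $\|\B R_0\B u\|\le\gamma^3$. Comparing volumes,
$$
\prob{\|\B R\B c\|\le\gamma^3\mid\B H}\le\frac{\rho^{(3\delta+\tau)\kappa}}{\|\B c\|^{2\kappa}J^T},
$$
where $J=\det(\B I+\rho\B H\hr\B H)$. Put $r_0=\lfloor r\rfloor$ and $\nu=\nt+\nr-2r_0-1$, so that $1\le\nu\le T$. Since $\min\{1,x^T\}\le x^\nu$, \eqref{eq:zeta} gives
\begin{equation}\label{eq:gallager}
\prob{\lambda_1(\Lat)\le\gamma^3}\le\rho^{\nu(r+4\delta\nt)}\,\E J^{-\nu}.
\end{equation}

Order the variables in \eqref{eq:density} increasingly, and bound each difference by the larger variable. With $a_l=\Delta+2l-1$, and using $Z_{\nt,\Delta}\ge\nt!$,
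$$
\E J^{-\nu}\le\prod_{l=1}^{\nt}\int_0^\infty\frac{x^{a_l-1}e^{-x}}{(1+\rho x)^\nu}\,dx .
$$
Let $a_l'=\min\{a_l,\nu\}$. As $(1+\rho x)^\nu\ge(\rho x)^{a_l'-1/L}$, the $l$th integral is at most $eL\,a_l!\,\rho^{-a_l'}\le\rho^{\delta\nr-a_l'}$. Moreover,
$$
\textstyle\sum_la_l'-\nu r=(\nt-r_0)(\nr-r_0)-\nu(r-r_0)=\dout(r).
$$
Thus \eqref{eq:gallager} is at most $\rho^{9\delta\nt\nr-\dout(r)}$. The claim follows from $\dout(r)\ge(\nt-r)(\nr-r)\ge\epsilon^2\nt\nr$ and $9\delta\le\epsilon^3/2$. \hfill$\square$

\end{document}
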